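\documentclass[a4paper,11pt,reqno]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem*{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cF}{\mathcal F}
\newcommand{\fE}{\mathfrak E}
\newcommand{\pl}{\partial}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\STEP}[1]{\smallskip\noindent\underline{\emph{Step #1}}}

\begin{document}
\title{On time splitting for gradient flows with several dissipation
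mechanisms and multi-valued subdifferentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study split-step methods for generalized gradient systems whose dual
dissipation potential is a sum. When the mechanisms act on a common space,
or on densely nested spaces, the known convergence theorems require the
subdifferential of the energy to be single-valued. We show that this
requirement disappears if the substeps are shifted by explicit drifts with
sum zero. For the unshifted method we replace it by a weaker contact
condition between two convex functionals. For two mechanisms, convex
energies and power growth, we prove that the contact condition is necessary
and sufficient for Alternating Minimizing Movements with vanishing
tolerances to converge under all loads.
\end{abstract}

{\small\tableofcontents}

\section{Introduction}

A generalized gradient system consists of a Banach space $X$, an energy
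$\cE$ and a convex dissipation potential $\cR$. Under a load $f$ it evolves
according to
\begin{equation}\label{DNE}
 \pl\cR(u'(t))+\pl\cE(t,u(t))\ni f(t)\quad\text{in }X^*
 \quad\text{for a.a.\ }t\in(0,T),
\end{equation}
where $\pl\cE$ is the Fr\'echet subdifferential. See \cite{AGS08,MRS13} for
the variational theory of such equations. If $m$ mechanisms respond to the
same force, then $\cR^*=\cR_1^*+\dots+\cR_m^*$, with potentials $\cR_j$ on
subspaces $X_j\subset X$. Thus $\cR$ is an inf-convolution. It is rarely
explicit, so one would like to solve \eqref{DNE} by activating the
mechanisms one at a time.

\subsection*{Splitting the dissipation}

The product formulas of \cite{KaM78,ClM11} split the energy. Splitting of
the dissipation was analyzed by Mielke, Rossi and Stephan \cite{MRS25}. For
$m=2$ and $X_2\subset X_1$ densely, they prove that both the concatenation
of semiflows and Alternating Minimizing Movements converge to solutions of
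\eqref{DNE}. They assume a quantitative Young estimate and the
\emph{singleton condition}: subdifferentials of $\cE$ contain at most one
element. They also treat block systems under a cross-product condition.

Their recent paper \cite{MRS26} covers Alternating Minimizing Movements for
any number of overlapping spaces. Its structural assumption
\cite[(1.11)]{MRS26} unifies the two earlier ones. Writing $\pl_j\cE$ for
the subdifferential in the directions of $X_j$, it reads
\begin{equation}\label{old}
 \forall\,(\xi_j)_j\in\textstyle\prod_j\pl_j\cE(t,u)\quad
 \exists\,\xi\in\pl\cE(t,u):\qquad \xi|_{X_j}=\xi_j\ \text{ for all }j.
\end{equation}
If the spaces coincide, \eqref{old} is again the singleton condition, which
excludes obstacles and total variation. The counterexample in
\cite[Sec.\,4.1]{MRS25} shows that it cannot simply be dropped. This leaves
two questions: can the method be repaired, and exactly when is no repair
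needed?

\subsection*{Our results}

Let $\sigma$ and $\sigma_j$ be the support functions of $\pl\cE(t,u)$ and
$\pl_j\cE(t,u)$, and let $\cF$ be the inf-convolution of the functionals
$\cR_j+\sigma_j$. One always has $\cF\ge\cR+\sigma$. The \emph{contact
condition} asks that, along curves, $\cF$ and $\cR+\sigma$ have the same
value and the same subdifferential at $u'(t)$. Omitting the technical
hypotheses, Theorems \ref{th:A}, \ref{th:B} and \ref{th:C} say the following.

\begin{introthm}\leavevmode
\begin{enumerate}
\item[\upshape(A)] Let $X_1=X$. After adding explicit drifts with sum zero
to the substeps, the split-step method converges along subsequences to
solutions of \eqref{DNE}. No singleton condition, and no substitute for it,
is needed.
\item[\upshape(B)] Without drifts, and for general spaces $X_j$, the method
converges under the contact condition, which is strictly weaker than
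\eqref{old}.
\item[\upshape(C)] For $m=2$ and convex energies, the contact condition is
also necessary for Alternating Minimizing Movements with vanishing
tolerances to converge for all data.
\end{enumerate}
\end{introthm}

Parts (A) and (B) allow nonconvex energies, any $m$, and both time-continuous
and time-discrete substeps. Part (C) is proved for potentials of power
growth when $X_1=X$ or $\cE$ is continuous. For polyhedral energies it holds
with exact minimization. We do not know whether the tolerances can be
dispensed with in general.

The idea of (A) is easiest to see for $m=2$ in a Hilbert space. The
mechanisms may select different forces $\xi_1,\xi_2\in\pl\cE$. Let
$q=\int_0^t(\xi_1-\xi_2)$, and add the drifts $-\gamma q$ and $\gamma q$ to
the two substeps. The drifts cancel over a full step, and their power is
\[
 \pr{\xi_1-\xi_2}{-\gamma q}=-\frac{\mathrm d}{\mathrm dt}\,
 \frac\gamma2|q|^2 .
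\]
So the energy-dissipation estimate bounds $\gamma|q|^2$, and letting
$\gamma\to\infty$ makes the limiting forces equal. Adding a constant to one
operator and subtracting it from the other is known as \emph{balanced
splitting} \cite{SGMS13}, where it serves to preserve steady states. We
borrow the name, but determine the constants by a multiplier iteration in
the manner of Uzawa \cite{AHU58}. The limit passage follows the
energy-dissipation approach of \cite{MRS25}, in the sum-space setting of
\cite{MRS26}.

\paragraph{Plan of the paper.}
Section \ref{s:setup} contains the assumptions and the contact condition.
Section \ref{s:scheme} defines the schemes and states the results, which
Section \ref{s:ex} illustrates. Convergence is proved in Section
\ref{s:proof} and necessity in Section \ref{s:nec}. Appendix \ref{s:app}
collects auxiliary results.

\section{Setup and assumptions}\label{s:setup}

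\subsection{The gradient systems}

\begin{hypothesis}[Spaces and potentials]\label{h:R}
The spaces $X,X_1,\dots,X_m$ are separable and reflexive, $X_j\subset X$
continuously, and $X=X_1+\dots+X_m$. Each $\cR_j:X_j\to[0,\infty)$ is convex
and lower semicontinuous, $\cR_j(0)=0$, and $\cR_j$ and $\cR_j^*$ are
superlinear.
\end{hypothesis}

In particular, $\cR_j$ and $\cR_j^*$ are bounded on bounded sets and
continuous. We write $\|\cdot\|$ and $\|\cdot\|_j$ for the norms of $X$ and
$X_j$. Elements of $X^*$ act on $X_j$ by restriction, which we do not
indicate. Give $\prod_jX_j$ the maximum norm and put
$Z=\{(b_j)_j\in\prod_jX_j:\sum_jb_j=0\}$. By the open mapping theorem,
restriction is an isomorphism from $X^*$ onto $Z^\perp$. The effective
potential
\[
 \cR(v)=\min\Big\{\sum_j\cR_j(v_j):\ v_j\in X_j,\ \sum_jv_j=v\Big\}
\]
has the same properties on $X$ as $\cR_j$ has on $X_j$. We call a minimizer
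an \emph{optimal decomposition} of $v$. We shall use that, whenever the
inf-convolution $G$ of convex functionals $G_j$ is finite at $v$ and attained
at $(v_j)_j$,
\begin{equation}\label{infconv}
 G^*=\textstyle\sum_jG_j^*,\qquad
 \pl G(v)=\{g\in X^*:\ g\in\pl G_j(v_j)\text{ for all }j\}.
\end{equation}

Fix $p\in[1,\infty)$ such that $\cR(v)\ge c\|v\|^p-C$ with $c>0$; the value
$p=1$ is always allowed. Loads are taken in $L^{p'}(0,T;X^*)$, so that
$\cR^*(2f)$ is integrable.

We denote by $\pl_j\cE(t,u)\subset X_j^*$ the Fr\'echet subdifferential of
$X_j\ni h\mapsto\cE(t,u+h)$ at $h=0$. Like $\pl\cE(t,u)\subset X^*$, it is
closed and convex. A \emph{sublevel} is a set $\{\fE\le C\}$, where
$\fE(u)=\sup_t\cE(t,u)$.

\begin{hypothesis}[Energy]\label{h:E}
The functional $\cE:[0,T]\times X\to[1,\infty]$ has domain $[0,T]\times D$
and the following properties.
\begin{enumerate}
\item[\upshape(E1)] For $u\in D$, the map $\cE(\cdot,u)$ is differentiable
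and $|\pl_t\cE|\le C_\#\cE$.
\item[\upshape(E2)] If $t_n\to t$ and $u_n\wto u$ in $X$ within a sublevel,
then $\liminf_n\cE(t_n,u_n)\ge\cE(t,u)$ and
$\pl_t\cE(t_n,u_n)\to\pl_t\cE(t,u)$.
\item[\upshape(E3)] If moreover $\pl_j\cE(t_n,u_n)\ni\xi_n\wto\xi$ in
$X_j^*$, then $\xi\in\pl_j\cE(t,u)$.
\item[\upshape(E4)] $\pl\cE(t,u)=\{\xi\in X^*:\xi\in\pl_j\cE(t,u)
\text{ for all }j\}$.
\end{enumerate}
\end{hypothesis}

Conditions (E1)--(E3) are those of \cite{MRS25}, and (E1) gives
$\fE\le e^{C_\#T}\cE(t,\cdot)$. Condition (E4) \emph{holds automatically if
$X_1=X$}. It also follows from \eqref{old}, and it cannot be avoided in
general (Remark \ref{r:E4}).

We call $(u,\xi)\in\mathrm{AC}([0,T];X)\times L^1(0,T;X^*)$ an
\emph{admissible pair}, and $u$ an \emph{admissible curve}, if $u$ stays in a
sublevel, $\xi(t)\in\pl\cE(t,u(t))$ a.e., and $\cR(u')+\cR^*(f-\xi)$ is
integrable. The negative part of $\pr\xi{u'}$ is then integrable.

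\begin{hypothesis}[Chain-rule inequality]\label{h:CR}
For all admissible pairs and all $s\le t$,
\[
 \cE(t,u(t))-\cE(s,u(s))\ge\int_s^t\big(\pr\xi{u'}+\pl_t\cE(r,u)\big)\dd r .
\]
\end{hypothesis}

This follows from the chain rule and the quantitative Young estimate assumed
in \cite{MRS25}. For $\lambda$-convex energies it holds without that estimate
(Lemma \ref{l:CR}).

Along a continuous curve in a sublevel, the multifunctions
$\pl_j\cE(t,u(t))$ and $\pl\cE(t,u(t))$ have closed graphs. Hence they admit
countable dense families of measurable selections, and their support
functions are normal integrands. By the von Neumann--Aumann theorem,
minimizers and subgradients defined from these data can be chosen measurably
in $t$; see \cite[Ch.\,III]{CaV77}. We make such choices without further
comment.

\subsection{The contact condition}

At a point $(t,u)$ with $\pl\cE(t,u)\neq\emptyset$ define
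\begin{gather*}
 \sigma(v)=\sup_{\xi\in\pl\cE(t,u)}\pr\xi v\quad(v\in X),\qquad
 \sigma_j(v)=\sup_{\xi\in\pl_j\cE(t,u)}\pr\xi v\quad(v\in X_j),\\
 \cF(v)=\min\Big\{\sum_j(\cR_j+\sigma_j)(v_j):\ v_j\in X_j,\
 \sum_jv_j=v\Big\}.
\end{gather*}
Since $\sigma$ is subadditive and $\sigma\le\sigma_j$ on $X_j$, we have
$\cF\ge\cR+\sigma$. Along a curve, these functionals are formed at
$(t,u(t))$.

\begin{definition}
An admissible curve satisfies the \emph{contact condition} if
\begin{equation}\label{contact}
 \cF(u')=(\cR+\sigma)(u')\quad\text{and}\quad
 \pl\cF(u')=\pl(\cR+\sigma)(u')\qquad\text{a.e.\ in }(0,T).
\end{equation}
\end{definition}

The first identity already implies the inclusion $\supset$ in the second.

\begin{lemma}\label{l:const}
Along an admissible curve, $\pr\cdot{u'(t)}$ is constant on $\pl\cE(t,u(t))$
for a.a.\ $t$. Consequently $\pl(\cR+\sigma)(u')=\pl\cR(u')+\pl\cE(t,u)$
a.e.
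\end{lemma}

\begin{proof}
Let $e(t)=\cE(t,u(t))$. If $u'(t)$ exists and $\xi\in\pl\cE(t,u(t))$, then
(E2) gives
\[
 e(t+h)-e(t)\ge h\big(\pr\xi{u'(t)}+\pl_t\cE(t,u(t))\big)+o(|h|)
\]
for both signs of $h$. Suppose the bracket takes two values, and choose a
rational $a$ strictly between them. Then $t$ is a strict local minimizer of
$s\mapsto e(s)-as$. There are only countably many such $t$. The last claim
follows from $\pl\sigma(u')=\pl\cE(t,u)$ and the continuity of $\cR$.
\end{proof}

Call $v\in X$ \emph{additive} at $(t,u)$ if it has an optimal decomposition
with $\sum_j\sigma_j(v_j)\le\sigma(v)$. For such $v$ we have
$\cF(v)=(\cR+\sigma)(v)$.

\begin{lemma}\label{l:crit}
An admissible curve satisfies \eqref{contact} if, for a.a.\ $t$, one of the
following holds at $(t,u(t))$:
\begin{enumerate}
\item[\upshape(a)] every $v\in X$ is additive;
\item[\upshape(b)] $u'(t)$ is additive, $X_1=X$, and $\cR_1$ is G\^ateaux
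differentiable.
\end{enumerate}
Condition \eqref{old} implies {\upshape(a)}.
\end{lemma}

\begin{proof}
In case (a), $\cF=\cR+\sigma$ on $X$. In case (b), the decomposition
$(v_j)_j$ of $u'$ realizes both $\cR(u')$ and $\cF(u')$. By \eqref{infconv},
the nonempty set $\pl\cR(u')$ equals $\{\mathrm D\cR_1(v_1)\}$, and
$\pl\cF(u')\subset\mathrm D\cR_1(v_1)+\pl\cE(t,u)$. Now apply Lemma
\ref{l:const}. Finally, \eqref{old} gives
$\sum_j\sigma_j(v_j)\le\sigma(\sum_jv_j)$ for all $(v_j)_j$, optimal or not.
\end{proof}

For the scheme without drifts, the next growth condition ensures that limit
curves are admissible.

\begin{hypothesis}[Force bound]\label{h:F}
For each compact subset $A$ of a sublevel there is $C$ such that, for all
$t$, $u\in A$, $g\in X^*$ and $(\xi_j)_j\in\prod_j\pl_j\cE(t,u)$, some
$\xi\in\pl\cE(t,u)$ satisfies
\[
 \cR^*(g-\xi)\le C\Big(1+\cR^*(2g)+\sum_j\cR_j^*(g-\xi_j)\Big).
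\]
\end{hypothesis}

This holds under \eqref{old}. It holds with $\xi=\xi_1$ if $X_1=X$ and
$\cR^*\le C(1+\cR_1^*)$. It also holds if $\cE$ is autonomous, convex and
continuous, since $\pl\cE$ is then nonempty and bounded on $A$.

\section{The plain and the balanced time-splitting scheme}\label{s:scheme}

Take a partition $0=t_0<\dots<t_N=T$ with intervals $I_k=(t_{k-1},t_k]$ of
length $\tau_k$ and fineness $|\tau|=\max_k\tau_k$. Let $\bar f$ equal the
mean $f_k$ of $f$ on each $I_k$. Start from $U_0=u_0\in D$. Given drifts
$(b_{k,j})_j\in Z$, step $k$ consists of $m$ substeps
\[
 U_{k-1}=U_{k,0}\to U_{k,1}\to\dots\to U_{k,m}=U_k .
\]

\subsubsection*{The substeps}

Fix $k$ and $j$, and abbreviate $I=I_k$, $\tau=\tau_k$, $g=f_k$, $b=b_{k,j}$,
$U^-=U_{k,j-1}$ and $U^+=U_{k,j}$. Let $t^-=t_{k-1}+(j-1)\tau/m$ and
$t^+=t^-+\tau/m$, and let $\vartheta$ map $I$ affinely onto $(t^-,t^+]$. A
substep defines on $I$ a rate $V_j$ in $X_j$, a force $\Xi_j$, a time
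$\theta_j$ and a state $W_j$ such that
\[
 U^+=U^-+\int_I(V_j+b)\dd s,\qquad \Xi_j\in\pl_j\cE(\theta_j,W_j).
\]
We allow two kinds of substeps.

\smallskip\noindent\textbf{(S) Semiflow.} Here $\theta_j=\vartheta$, and $W_j$
solves
\[
 W_j(t_{k-1})=U^-,\qquad W_j'=V_j+b,\qquad g-\Xi_j\in\pl\cR_j(V_j).
\]
We require that $\cR_j(V_j)+\cR_j^*(g-\Xi_j)$ is integrable, and that
$\cE(\vartheta,W_j)$ is absolutely continuous with derivative
$\pr{\Xi_j}{W_j'}+\frac1m\pl_t\cE(\vartheta,W_j)$.

\smallskip\noindent\textbf{(M) Minimization.} For $r>0$ and $V\in X_j$ let
\[
 J_r(V)=r\big(\cR_j(V)-\pr gV\big)+\cE\big(t^+,U^-+r(V+b)\big).
\]
The rate $V_j$ is a constant with $J_\tau(V_j)\le\min J_\tau+\epsilon_{k,j}$,
where $\epsilon_{k,j}\ge0$ is a tolerance. We set $\theta_j=t^+$ and take for
$(W_j,\Xi_j)$ any pair $(W,\Xi)$ as in the following form of De Giorgi's
lemma, cf.\ \cite{MRS13,MiR24}. It is proved in Appendix \ref{s:app}.

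\begin{lemma}\label{l:DG}
There are $r\in(0,\tau]$, a minimizer $w$ of $J_r$, and
$\Xi\in\pl_j\cE(t^+,W)$ with $W=U^-+r(w+b)$, such that
\[
 \min J_\tau+\tau\cR_j^*(g-\Xi)\le\cE(t^+,U^-)+\tau\pr\Xi b .
\]
If $\cE(t^+,\cdot)$ is convex, one may take $r=\tau$ and the force in the
Euler--Lagrange equation.
\end{lemma}

Thus (M) is an ordinary Minimizing Movement step for $\cR_j$, started at
$U^-+\tau b$. Since the drifts cancel, the curve
\[
 U(t)=u_0+\int_0^t\sum_jV_j\dd s
\]
satisfies $U(t_k)=U_k$.

\subsubsection*{The drifts}

The \emph{plain scheme} has $b_{k,j}=0$. For $f=0$ and $\epsilon_{k,j}=0$ it
is the method of \cite{MRS25,MRS26}, with each substep stretched to the whole
of $I_k$. The rates $V_j$ have the same means on $I_k$ as the halved repeated
rates of \cite{MRS25}.

For the \emph{balanced scheme}, fix a separable Hilbert space $H$ and a
linear map $B:H\to\prod_jX_j$ with $\|B\|\le1$ whose range is a dense
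subspace of $Z$. One can always take $H=\ell^2$ and $Bx=\sum_i2^{-i}x_iz_i$,
with $(z_i)_i$ dense in the unit ball of $Z$. If $m=2$ and $X_2\subset X_1$
is a Hilbert space, a multiple of $h\mapsto(h,-h)$ will do. Given a gain
$\gamma>0$, set $\Phi(q)=\sqrt{1+|q|^2}-1$, $q_0=0$, and
\begin{equation}\label{update}
 (b_{k,j})_j=-\gamma B\,\nabla\Phi(q_{k-1}),\qquad
 q_k=q_{k-1}+\int_{I_k}B^*(\Xi_1,\dots,\Xi_m)\dd s .
\end{equation}
The update is explicit, and $\gamma=0$ gives the plain scheme. The size of
the gain will be limited in terms of
$M(L)=\sum_j\sup\{\cR_j(v):\|v\|_j\le L\}$.

\subsubsection*{The convergence results}

Consider a sequence of schemes, indexed by $n$, in which $|\tau^n|$ and the
sum of all tolerances tend to $0$.

\begin{definition}\label{d:conv}
The scheme \emph{converges} if every subsequence has a further subsequence
along which
\begin{equation}\label{cvg}
 U^n(t)\wto u(t)\ \text{in $X$ for all }t,\qquad
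 V^n_j\wto v_j\ \text{in }L^1(0,T;X_j),
\end{equation}
and the following statements hold.
\begin{enumerate}
\item There is $\xi$ such that $(u,\xi)$ is admissible, $f-\xi\in\pl\cR(u')$
a.e., and for all $s\le t$
\[
 \cE(t,u(t))+\int_s^t\!\big(\cR(u')+\cR^*(f-\xi)\big)\dd r
 =\cE(s,u(s))+\int_s^t\!\big(\pl_t\cE(r,u)+\pr f{u'}\big)\dd r .
\]
\item $(v_j(t))_j$ is an optimal decomposition of $u'(t)$ for a.a.\ $t$.
\item For all $t$, with $\bar t_n$ the first node in $[t,T]$, we have
$\cE(\bar t_n,U^n(\bar t_n))\to\cE(t,u(t))$ and
\[
 \int_0^t\cR_j(V_j^n)\to\int_0^t\cR_j(v_j),\qquad
 \sum_j\int_0^t\cR_j^*(\bar f^n-\Xi_j^n)\to\int_0^t\cR^*(f-\xi).
\]
\end{enumerate}
\end{definition}

\begin{theorem}[Convergence of the balanced scheme]\label{th:A}
Assume Hypotheses \ref{h:R}, \ref{h:E} and \ref{h:CR}. Let the gains satisfy
\begin{equation}\label{gain}
 \gamma_n\to\infty\qquad\text{and}\qquad
 |\tau^n|\,M(c\gamma_n)\to0\quad\text{for every }c>0 .
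\end{equation}
Then the balanced scheme converges, with substeps {\upshape(S)} or
{\upshape(M)}.
\end{theorem}

Gains with \eqref{gain} always exist. If $\cR_j\le C(1+\|\cdot\|_j^a)$ for
all $j$, then any $\gamma_n\to\infty$ with $\gamma_n=o(|\tau^n|^{-1/a})$
works. In particular, Theorem \ref{th:A} applies under the hypotheses of the
main theorem of \cite{MRS25} with the singleton condition deleted. It adds
nothing for pure block systems, where $Z=\{0\}$ and (E4) is the cross-product
condition.

\begin{theorem}[Convergence of the plain scheme]\label{th:B}
Assume Hypotheses \ref{h:R}, \ref{h:E}, \ref{h:CR} and \ref{h:F}. If every
admissible curve satisfies the contact condition, then the plain scheme
converges, with substeps {\upshape(S)} or {\upshape(M)}.
\end{theorem}

Condition \eqref{old} implies (E4), Hypothesis \ref{h:F} and the contact
condition. Section \ref{ss:TV} shows that the converse fails.

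\begin{remark}
Substeps (M) always exist. Substeps (S) exist if, as in \cite{MRS25}, the
chain rule holds for each single mechanism along pairs with finite
dissipation. To see this, pick $\zeta\in\pl\cR_j(-b)$. Then apply Theorem
\ref{th:B} with $m=1$ and substeps (M), on the space $X_j$, to the potential
$\cR_j(\cdot-b)-\cR_j(-b)-\zeta$ and the load $g-\zeta$.
\end{remark}

\subsubsection*{Sharpness}

\begin{hypothesis}\label{h:N}
Hypotheses \ref{h:R} and \ref{h:E} hold with $m=2$, and $\cE$ is autonomous
and convex. We have $p>1$, and both $\cR_1$ on $X_1$ and $\cR$ on $X$ lie
between $c\|\cdot\|^p-C$ and $C(1+\|\cdot\|^p)$, in the respective norms.
Finally, $X_1=X$ or $\cE:X\to\mathbb R$ is continuous.
\end{hypothesis}

The integrability required of admissible pairs now reads $u'\in L^p$ and
$\xi\in L^{p'}$. It no longer depends on $f$.

\begin{theorem}[Characterization of convergence]\label{th:C}
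Assume Hypothesis \ref{h:N}, and consider the plain scheme with substeps
{\upshape(M)}. The following are equivalent.
\begin{enumerate}
\item[\upshape(i)] The scheme converges for all $T>0$, $u_0\in D$ and
$f\in L^{p'}(0,T;X^*)$, whenever fineness and total tolerance tend to $0$.
\item[\upshape(ii)] For all such data, every uniform limit of $(U^n)_n$
solves \eqref{DNE}.
\item[\upshape(iii)] Every admissible curve, on any interval $[0,T]$,
satisfies the contact condition.
\end{enumerate}
\end{theorem}

This determines the role of the singleton condition.

\begin{corollary}\label{cor}
Let $X_1=X_2=X$ be a separable Hilbert space and $p=2$. Let $\cE$ be
autonomous and convex and satisfy Hypothesis \ref{h:E}. Let $\Sigma$ be the
set where $\pl\cE$ has more than one element.
\begin{enumerate}
\item[\upshape(a)] Statement {\upshape(i)} holds for all pairs of quadratic
potentials if and only if every admissible curve satisfies $u'=0$ a.e.\ on
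$\{t:u(t)\in\Sigma\}$.
\item[\upshape(b)] Let $\dim X\ge2$ and let $D$ contain two points. Then
{\upshape(i)} holds for all pairs of potentials of quadratic growth if and
only if $\Sigma=\emptyset$.
\end{enumerate}
\end{corollary}

\section{Three examples}\label{s:ex}

In all three examples $X_1=X$. The energy is autonomous and
$\lambda$-convex on $X$, and its sublevels are compact in every $X_j$. Then
(E2) is clear, (E3) follows by passing to the limit in the subgradient
inequality, and Lemma \ref{l:CR} gives Hypothesis \ref{h:CR}. We omit
additive constants in $\cE$.

\subsection{The planar counterexample}

In \cite[Sec.\,4.1]{MRS25} one has $\cE(u)=\max\{|u_1|,|u_2|\}$ on
$\mathbb R^2$ and $\cR_j^*(\xi)=\frac12\xi\cdot A_j\xi$, with
$A_1=\operatorname{diag}(1,3)$ and $A_2=\operatorname{diag}(3,1)$. On the
positive diagonal the plain scheme moves with velocity
$-(\frac32,\frac32)$ instead of $-(2,2)$.

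The contact condition fails there. Indeed $\sigma(w)=\max\{w_1,w_2\}$, and
the optimal decomposition of $v=-(1,1)$ is $v_1=-(\frac14,\frac34)$,
$v_2=-(\frac34,\frac14)$. So
$\sigma(v_1)+\sigma(v_2)=-\frac12>-1=\sigma(v)$.

The balanced scheme converges by Theorem \ref{th:A}. To see what the drifts
do, take $b_1=-b_2=(-\frac12,\frac12)$ and $\xi=(\frac12,\frac12)$. Then
$b_j-A_j\xi=-(1,1)$ for both $j$. Both substeps stay on the diagonal with the
same force, and their velocities add up to the correct one.

\subsection{A phase-field model with obstacles}

On a bounded Lipschitz domain $\Omega$ take $X_1=H^{-1}(\Omega)$,
$X_2=L^2(\Omega)$, $\cR_j=\frac12\|\cdot\|_j^2$, and
\[
 \cE(u)=\tfrac12\int_\Omega\big(|\nabla u|^2-u^2\big)\dd x
 \quad\text{on }D=\{u\in H^1_0(\Omega):|u|\le1\}.
\]
This energy is $\lambda$-convex on $H^{-1}$, because
$\|h\|_{L^2}^2\le\|\nabla h\|_{L^2}\|h\|_{H^{-1}}$. The obstacles make its
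subdifferential multi-valued. By Theorem \ref{th:A}, balanced alternation of
Cahn--Hilliard and Allen--Cahn steps converges to a solution of
$u'=\Delta\xi-\xi$, $\xi\in\pl\cE(u)$.

\subsection{Total variation}\label{ss:TV}

Let $X_j=X=L^2(\Omega)$ and $\cR_j(v)=\int_\Omega\psi_j(v)\dd x$. We assume
that $\psi_j\ge0$ is strictly convex with quadratic growth and
$\psi_j(0)=0$; dry friction is allowed. Let $\cE_0(u)=|Du|(\Omega)$ if
$|u|\le1$ and $\cE_0(u)=\infty$ otherwise. Let
$\cE=\cE_0+\int_\Omega\varphi(u)\dd x$ with $\varphi\in C^2([-1,1])$.
Condition \eqref{old} fails, for instance at $u=0$. Nevertheless,
\emph{the plain scheme converges}. Since Hypothesis \ref{h:F} holds, it
suffices to show that every $v$ is additive.

For $r\in\mathbb R$ put $g_j(r)=(\psi_j^*)'(\zeta)$, where $\zeta$ solves
$\sum_i(\psi_i^*)'(\zeta)=r$. The $g_j$ are well defined and nondecreasing,
they vanish at $0$, and their sum is the identity. The optimal decomposition
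of $v$ is $(g_j(v))_j$. For smooth $u,v,g_j$ and $s>0$,
\[
 \nabla(u+sg_j(v))=(1-g_j'(v))\nabla u+g_j'(v)\nabla(u+sv).
\]
Moreover, $u+sg_j(v)$ lies between $u$ and $u+sv$. Mollify $g_j$ and
approximate $u$ and $u+sv$ strictly in $BV$. By lower semicontinuity we obtain
\[
 \sum_j\big(\cE_0(u+sg_j(v))-\cE_0(u)\big)\le\cE_0(u+sv)-\cE_0(u),
\]
an inequality familiar from the theory of complete accretivity \cite{BeC91}.
The support function of $\pl\cE_0(u)\ne\emptyset$ is the lower
semicontinuous envelope of the directional derivative, and $v\mapsto g_j(v)$
is continuous on $L^2$. The term with $\varphi$ adds a linear functional.
Hence $\sum_j\sigma(g_j(v))\le\sigma(v)$.

\section{Convergence proofs}\label{s:proof}

We first treat both schemes together, with $\gamma_n=0$ for the plain one. We
derive an approximate energy-dissipation estimate, and then pass to the limit
with one force per mechanism. The two theorems differ only in how these
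forces are reduced to a single one.

By \eqref{gain} and a diagonal argument, for large $n$ there are
$L_n\ge\max\{1,\gamma_n\}$ with
\begin{equation}\label{Ln}
 \gamma_n/L_n\to0,\qquad|\tau^n|M(L_n)\le1 .
\end{equation}
For the plain scheme take $L_n=1$. We may assume that all tolerances are at
most $1$. Constants $C$ do not depend on $n$ or $k$, and we often drop the
index $n$.

\subsection{A priori estimates}

On $I$ define the power $P_j=\frac1m\pl_t\cE(\vartheta,W_j)$ in case (S) and
$P_j=\frac1m\pl_t\cE(\vartheta,U^-)$ in case (M). In case (S) put
$\epsilon_{k,j}=0$.

\begin{lemma}\label{l:sub}
Every substep satisfies
\begin{multline}\label{subEDI}
 \cE(t^+,U^+)+\int_I\big(\cR_j(V_j)+\cR_j^*(g-\Xi_j)\big)\dd s\\
 \le\cE(t^-,U^-)+\int_I\big(\pr g{V_j}+\pr{\Xi_j}b+P_j\big)\dd s
 +\epsilon_{k,j}.
\end{multline}
Moreover, there are $\delta_n\to0$ such that $Y=U^+$ and $Y=W_j(s)$,
$s\in I$, satisfy
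\begin{equation}\label{near}
 \fE(Y)\le C\fE(U^-),\qquad\|Y-U^-\|\le\delta_n\fE(U^-).
\end{equation}
\end{lemma}

\begin{proof}
Estimate \eqref{subEDI} follows from the chain rule and Fenchel's equality in
case (S), and from Lemma \ref{l:DG} in case (M).

Since $\|b\|_j\le\gamma_n$, \eqref{Ln} gives $\tau\cR_j(\pm b)\le1$. By
Jensen's inequality, $\tau\cR_j^*(g)\le\tau\cR_j^*(2g)\le C$. We shall also
use
\begin{equation}\label{Young}
 \pr gw\le\tfrac12\cR_j(w)+\tfrac12\cR_j^*(2g).
\end{equation}
We claim that $Y=U^-+r(w+b)$ for some $r\in(0,\tau]$ and $w\in X_j$ with
\begin{equation}\label{claim}
 \fE(Y)+r\cR_j(w)\le C\fE(U^-).
\end{equation}
In case (M) this follows from \eqref{Young} and
$J_r(w)\le J_r(-b)+1\le\cE(t^+,U^-)+C$. In case (S) we use
\[
 \pr{\Xi_j}b\le\cR_j^*(g-\Xi_j)+\cR_j(-b)+\cR_j(b)+\cR_j^*(g)
\]
to get $\frac{\mathrm d}{\mathrm ds}\cE(\vartheta,W_j)+\frac12\cR_j(V_j)
\le C/\tau+C_\#\cE(\vartheta,W_j)$. The inequalities of Gr\"onwall and Jensen
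then give \eqref{claim}.

By superlinearity, for every $\kappa>0$ there is $C_\kappa$ with
$\kappa\|v\|\le\cR_j(v)+C_\kappa$ on $X_j$. Applied to $w$ and $b$, this
yields $\kappa\|Y-U^-\|\le C\fE(U^-)+2|\tau^n|C_\kappa$. Optimizing in
$\kappa$ proves \eqref{near}.
\end{proof}

\begin{proposition}\label{p:apriori}
Uniformly in $k$, as $n\to\infty$,
\begin{multline}\label{EDI}
 \cE(t_k,U_k)+\gamma_n\Phi(q_k)
 +\sum_j\int_0^{t_k}\!\big(\cR_j(V_j)+\cR_j^*(\bar f-\Xi_j)\big)\dd s\\
 \le\cE(0,u_0)+\sum_j\int_0^{t_k}\!\big(\pr{\bar f}{V_j}+P_j\big)\dd s+o(1),
\end{multline}
and the left-hand side is bounded.
\end{proposition}

\begin{proof}
We have to control the work of the drifts. Put $x_k=|q_k-q_{k-1}|$ and
$S_k=\sum_j\int_{I_k}\cR_j^*(f_k-\Xi_j)\dd s$. The gradient $\nabla\Phi$ is
$1$-Lipschitz and bounded by $1$. So \eqref{update} gives
\begin{align*}
 \sum_j\int_{I_k}\pr{\Xi_j}{b_{k,j}}\dd s
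 &=-\gamma_n\big(\nabla\Phi(q_{k-1}),q_k-q_{k-1}\big)_H\\
 &\le\gamma_n\Phi(q_{k-1})-\gamma_n\Phi(q_k)+2\gamma_n\min\{x_k,x_k^2\}.
\end{align*}
Since $B^*(f_k,\dots,f_k)=0$, we have for every $L>0$
\[
 Lx_k\le L\sum_j\int_{I_k}\|f_k-\Xi_j\|_{X_j^*}\dd s\le S_k+\tau_kM(L).
\]
We use this with $L=L_n$ and $L=1$. If $S_k>1$, then $x_k\le2S_k/L_n$. If
$S_k\le1$, then $x_k\le2/L_n$ and $x_k\le S_k+\tau_kM(1)$. In both cases
\[
 2\gamma_n\min\{x_k,x_k^2\}\le\eta_n\big(S_k+\tau_kM(1)\big),
 \qquad\eta_n=4\gamma_n/L_n\to0 .
\]
Summing \eqref{subEDI} over the substeps therefore gives \eqref{EDI} with the
additional term $\eta_n\sum_{i\le k}S_i$ on the right.

For $\eta_n\le\frac12$ this term is absorbed by the left-hand side. The load
is absorbed by \eqref{Young}, up to a constant. By (E1) and \eqref{near},
$|P_j|\le C\cE(t_{i-1},U_{i-1})$ on $I_i$. The discrete Gr\"onwall lemma now
bounds the left-hand side of \eqref{EDI}. In particular, the additional term
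is $o(1)$.
\end{proof}

\subsection{The limit passage}

\begin{proposition}\label{p:limit}
Along a subsequence, \eqref{cvg} holds with $u'=\sum_jv_j$, and
$\Xi_j^n\wto\xi_j$ in $L^1(0,T;X_j^*)$. The curve $u$ stays in a sublevel,
$\xi_j(t)\in\pl_j\cE(t,u(t))$ a.e., and for all $t$
\begin{equation}\label{limEDI}
 \cE(t,u(t))+\sum_j\int_0^t\!\big(\cR_j(v_j)+\cR_j^*(f-\xi_j)\big)\dd s
 \le\cE(0,u_0)+\int_0^t\!\big(\pl_t\cE(s,u)+\pr f{u'}\big)\dd s .
\end{equation}
If equality holds, each term on the left is the limit of its approximation.
\end{proposition}

\begin{proof}
We have $\bar f^n\to f$ in $L^{p'}$ if $p>1$, and boundedly in measure if
$p=1$. By Proposition \ref{p:apriori} and superlinearity, $(V_j^n)_n$ and
$(\Xi_j^n)_n$ are uniformly integrable. The Dunford--Pettis theorem gives the
weak limits, and hence \eqref{cvg} with $u(t)=u_0+\int_0^t\sum_jv_j$. The
rates are also bounded in $L^p(0,T;X)$. Thus
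$\int_0^{\bar t_n}\pr{\bar f^n}{V_j^n}\to\int_0^t\pr f{v_j}$.

By \eqref{near}, all states lie in one sublevel, and those of the step
containing $t$ differ from $U^n(t)$ by $o(1)$. So they converge weakly to
$u(t)$. Now (E3) and Lemma \ref{l:closure} give
$\xi_j(t)\in\pl_j\cE(t,u(t))$. By (E1) and (E2),
$\sum_jP_j^n\to\pl_t\cE(\cdot,u)$ pointwise and boundedly.

Take $t_k=\bar t_n$ in \eqref{EDI}. On the left, discard
$\gamma_n\Phi(q_k)$ and the integrals over $(t,\bar t_n)$. The right-hand
side converges, and each remaining term on the left is lower semicontinuous.
This proves \eqref{limEDI} and the last assertion.
\end{proof}

Suppose that $(u,\hat\xi)$ is admissible for some $\hat\xi$, and define
\[
 d=\sum_j\big(\cR_j(v_j)+\cR_j^*(f-\xi_j)\big)-\pr{f-\hat\xi}{u'} .
\]
By Hypothesis \ref{h:CR}, $\int_0^td$ is at most the left-hand side of
\eqref{limEDI} minus its right-hand side. Consequently,
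\begin{equation}\label{EDP}
 d\ge0\text{ a.e.}\quad\Longrightarrow\quad
 d=0\text{ a.e., and \eqref{limEDI} is an equality for all }t .
\end{equation}

\subsection{Proof of Theorem \ref{th:A}}

Since $\gamma_n\Phi(q_k)\le C$ and $\gamma_n\to\infty$, we have
$\max_k|q_k|\to0$. By \eqref{update},
$\int_0^tB^*(\xi_1,\dots,\xi_m)\dd s=0$ for all $t$. The range of $B$ is
dense in $Z$, so $(\xi_j(t))_j\in Z^\perp$ a.e. Hence the $\xi_j$ are the
restrictions of a single $\xi\in L^1(0,T;X^*)$.

By (E4) and \eqref{limEDI}, the pair $(u,\xi)$ is admissible. With
$\hat\xi=\xi$ we have
\[
 d=\Big[\sum_j\cR_j(v_j)-\cR(u')\Big]
 +\Big[\cR(u')+\cR^*(f-\xi)-\pr{f-\xi}{u'}\Big].
\]
Both brackets are nonnegative, so both vanish by \eqref{EDP}. Thus the
decomposition is optimal and $f-\xi\in\pl\cR(u')$. Equality in
\eqref{limEDI} gives the energy-dissipation balance and part 3 of Definition
\ref{d:conv}. \qed

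\subsection{Proof of Theorem \ref{th:B}}

Hypothesis \ref{h:F}, with $A=u([0,T])$ and $g=f(t)$, provides $\hat\xi$ such
that $(u,\hat\xi)$ is admissible. Since $\sigma_j\ge\xi_j$, we have
\[
 \sum_j\cR_j^*(f-\xi_j)\ge\sum_j(\cR_j+\sigma_j)^*(f)=\cF^*(f).
\]
By Lemma \ref{l:const} and \eqref{contact},
$\cR(u')+\pr{\hat\xi}{u'}=\cF(u')$. Therefore
\[
 d\ge\Big[\sum_j\cR_j(v_j)-\cR(u')\Big]
 +\Big[\cF(u')+\cF^*(f)-\pr f{u'}\Big].
\]
Again both brackets are nonnegative and vanish by \eqref{EDP}. So the
decomposition is optimal, and
\[
 f\in\pl\cF(u')=\pl\cR(u')+\pl\cE(t,u)\quad\text{a.e.}
\]
Choose $\xi\in\pl\cE(t,u)$ with $f-\xi\in\pl\cR(u')$. Lemma \ref{l:const} and
$d=0$ give
\[
 \cR^*(f-\xi)=\pr{f-\hat\xi}{u'}-\cR(u')=\sum_j\cR_j^*(f-\xi_j).
\]
Hence $(u,\xi)$ is admissible, and equality in \eqref{limEDI} yields the
remaining assertions. \qed

\section{Necessity of the contact condition}\label{s:nec}

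Throughout this section Hypothesis \ref{h:N} is in force. Lemma \ref{l:CR},
applied in both time directions, shows that $\cE\circ u$ is continuous for
admissible $u$.

\subsection{Curves produced by the scheme}

We construct discrete trajectories in which the second mechanism leaves a
given curve and the first one returns to it.

\begin{proposition}\label{p:real}
Let $u$ be admissible and $f\in L^{p'}(0,T;X^*)$. Let $u'=v_1+v_2$ with
$v_j:(0,T)\to X_j$ measurable and $\cR_j(v_j)$ integrable. Suppose that a.e.
\begin{equation}\label{cell}
 f\in\pl\cR_1(v_1)+\pl_1\cE(u)\qquad\text{and}\qquad
 f\in\pl(\cR_2+\sigma_2)(v_2).
\end{equation}
Then $u$ is a uniform limit of plain schemes with substeps {\upshape(M)},
load $f$, initial datum $u(0)$, and vanishing fineness and total tolerance.
\end{proposition}

\begin{proof}
Choose $\xi_1\in\pl_1\cE(u)$ with $f-\xi_1\in\pl\cR_1(v_1)$. By the growth of
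$\cR_1$, we have $v_1\in L^p(0,T;X_1)$ and $\xi_1\in L^{p'}(0,T;X_1^*)$. Let
$(u,\xi)$ be admissible, with $\xi=\xi_1$ if $X_1=X$. For $w\in X_2$ put
\[
 \Delta_\tau(w)=\tfrac1\tau\big(\cE(u(t)+\tau w)-\cE(u(t))\big)
 \ge\sigma_2(w)\ge\pr{\xi(t)}w .
\]
As $\tau\downarrow0$ these quotients decrease, and $\sigma_2$ is the lower
semicontinuous envelope in $X_2$ of their limit. Below, $\tau=1/n$, and
functions of $t$ are considered on $(0,T-2\tau)$.

\STEP{1. Rates.} We find $w_\tau(t)\in X_2$ and $z_\tau(t)\in X_1$ with
$u(t+\tau)-u(t)=\tau(w_\tau+z_\tau)$ such that
\begin{enumerate}
\item[(1)] $w_\tau\to v_2$ in $X_2$ and
$\Delta_\tau(w_\tau)\to\sigma_2(v_2)$, for a.a.\ $t$;
\item[(2)] $\cR_2(w_\tau)+\Delta_\tau(w_\tau)-\pr\xi{w_\tau}$ is uniformly
integrable;
\item[(3)] $z_\tau-v_1\to0$ in $L^p$ with values in $X_1$.
\end{enumerate}
If $\cE$ is continuous, let $w_\tau$ and $z_\tau$ be the means of $v_2$ and
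$v_1$ over $(t,t+\tau)$. Then (1)--(3) follow from Lebesgue's differentiation
theorem, Jensen's inequality, and the Lipschitz continuity of $\cE$ near
$u([0,T])$.

If $X_1=X$, let $w_\tau$ minimize $H_\tau(w)+\|w-v_2\|_2$ over $X_2$, where
\[
 H_\tau(w)=\cR_1(u'-w)+\cR_2(w)+\Delta_\tau(w)-\pr\xi w .
\]
Define $H_0\le H_\tau$ by replacing $\Delta_\tau$ with $\sigma_2$. By
\eqref{cell}, $v_2$ minimizes $H_0$. By the envelope property, the minimal
values $H_\tau(w_\tau)+\|w_\tau-v_2\|_2$ decrease to $H_0(v_2)$. This gives
(1). Comparison with $w=0$ yields the integrable bound
$H_\tau(w_\tau)\le\cR_1(u')+\|v_2\|_2$, and hence (2). Since
$\|w\|^p\le C(1+\cR_2(w))$, it also yields $w_\tau\to v_2$ in $L^p(0,T;X)$,
and hence (3).

\STEP{2. Tolerances.} Let $g_\tau(t)$ be the mean of $f$ over $(t,t+\tau)$.
Starting from $u(t)$, perform a substep of mechanism 2 with load $g_\tau(t)$
and rate $w_\tau(t)$. Follow it by a substep of mechanism 1 with load
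$g_\tau(t+\tau)$ and rate $z_\tau(t)$. We arrive at $u(t+\tau)$. Let
$\tau a_j(t)$ be the excess of $J_\tau$ over its minimum in the substep of
mechanism $j$.

Put $\zeta_\tau=(g_\tau-\xi_1)(t+\tau)$. The subgradient inequality for $\cE$
at $u(t+\tau)$ gives
\[
 a_1\le\cR_1(z_\tau)+\cR_1^*(\zeta_\tau)-\pr{\zeta_\tau}{z_\tau}.
\]
Here $\zeta_\tau\to f-\xi_1\in\pl\cR_1(v_1)$ in $L^{p'}$. By (3) and the
growth of $\cR_1$, the integral of the right-hand side tends to $0$.

From $\Delta_\tau\ge\sigma_2$ we get
\[
 a_2\le\cR_2(w_\tau)+\Delta_\tau(w_\tau)-\pr{g_\tau}{w_\tau}
 +(\cR_2+\sigma_2)^*(g_\tau).
\]
The last conjugate is at most $\cR_2^*(\cdot-\xi)$, so it is continuous. The
right-hand side therefore tends to $0$ a.e., by (1) and \eqref{cell}. It is
bounded by the expression in (2) plus
$C(1+\|w_\tau\|^p+\|g_\tau-\xi\|_{X^*}^{p'})$, which is uniformly integrable.
By Vitali's theorem,
\[
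 A_\tau:=\int_0^{T-2\tau}(a_1+a_2)\dd t\to0 .
\]

\STEP{3. The partition.} We average over shifted grids, as is usual when
approximating integrals by Riemann sums, cf.\ \cite{DFT05}. This gives
$s\in(0,\tau)$ such that the points $t=s+i\tau<T-2\tau$, $i\ge0$, avoid the
exceptional null sets and
\[
 \sum_i\tau(a_1+a_2)(s+i\tau)\le A_\tau .
\]
Use the nodes $0,s,s+\tau,s+2\tau,\dots,T$. For each such $t$, the pair from
Step 2 serves as the second substep on $(t,t+\tau]$ and the first substep on
$(t+\tau,t+2\tau]$. The three substeps left at the end are solved exactly.

The first three substeps must lead from $u(0)$ to $u(s)$. If $\cE$ is
continuous, use the increments $\int_0^sv_1$, $\int_0^sv_2$, $0$. If $X_1=X$,
use $u(s)-u(0)$, $0$, $0$. In each of them the value of the functional tends
to $\cE(u(0))$, by the inequalities of Jensen and H\"older and the continuity
of $\cE$, respectively of $\cE\circ u$. Its minimum is at least
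$\cE(Y)-\int_0^{2\tau}\cR^*(f)$, where $Y$ is the state reached by exact
minimization. By \eqref{near}, $Y\to u(0)$. So these three tolerances tend to
$0$ by lower semicontinuity.

Thus the total tolerance tends to $0$. Every state is at most three substeps
away from a point $u(t)$, with $t$ within $3\tau$ of the current time. Hence
\eqref{near} gives $U^n\to u$ uniformly.
\end{proof}

\subsection{Proof of Theorem \ref{th:C}}

Hypothesis \ref{h:CR} holds by Lemma \ref{l:CR}, and Hypothesis \ref{h:F}
holds by the comments following it. So (iii) implies (i) by Theorem
\ref{th:B}. Clearly (i) implies (ii). Assume (ii), let $(u,\xi)$ be
admissible, and write $K=\pl\cE(u(t))$.

\STEP{1. An inner force.} Let $(\eta_i)_{i\ge1}$ be measurable selections
that are dense in $K$ for a.a.\ $t$, and set
\[
 \xi^\circ=\xi+\sum_i2^{-i}\frac{\eta_i-\xi}{1+\|\eta_i-\xi\|_{X^*}}
 \in L^{p'}(0,T;X^*).
\]
This is a convex combination in which every $\eta_i$ has positive weight. So
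$\xi^\circ\in K$, and any $\pr\cdot w$ that attains its maximum over $K$ at
$\xi^\circ$ is constant on $K$.

\STEP{2. Equality of the values.} Define
\[
 G_t(v)=\min\big\{\cR_1(v_1)+\cR_2(v_2)+\sigma_2(v_2)-\pr{\xi^\circ}{v_2}:\
 v_j\in X_j,\ v_1+v_2=v\big\}.
\]
This functional is convex, $G_t(0)=0$, and
$\cR\le G_t\le C(1+\|\cdot\|^p)$. For the upper bound, take $v_2=0$ if
$X_1=X$. If $\cE$ is continuous, take an optimal decomposition and use that
$\cE$ is Lipschitz near the curve.

For rational $\lambda\in(0,1]$, choose a minimizer $(v_1,v_2)$ for
$G_t(\lambda u'(t))$ and some $\zeta\in\pl G_t(\lambda u'(t))$. By the bounds
on $G_t$, the $\cR_j(v_j)$ are integrable and $\zeta\in L^{p'}(0,T;X^*)$. By
\eqref{infconv}, the load $f=\zeta+\xi^\circ$ satisfies \eqref{cell}.

Apply Proposition \ref{p:real} on $[0,T/\lambda]$ to $u(\lambda\,\cdot)$,
$v_j(\lambda\,\cdot)$ and $f(\lambda\,\cdot)$. By (ii), for a.a.\ $t$ there
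is $\eta\in K$ with $f-\eta\in\pl\cR(\lambda u')$. Lemma \ref{l:const} gives
$\pr{f-\eta}{u'}=\pr\zeta{u'}$. Hence, for a.a.\ $t$, the finite convex
functions
\[
 \lambda\mapsto G_t(\lambda u'(t))\qquad\text{and}\qquad
 \lambda\mapsto\cR(\lambda u'(t))
\]
have a common subgradient at every rational $\lambda\in(0,1]$. So their
derivatives agree in $(0,1)$ wherever both exist. Both functions vanish at
$0$, and therefore $G_t(u')=\cR(u')$.

From now on $v_1,v_2,\zeta$ refer to $\lambda=1$. We have shown that
$(v_1,v_2)$ is an optimal decomposition and that
$\sigma_2(v_2)=\pr{\xi^\circ}{v_2}$. By Step 1, $\pr\cdot{v_2}$ is constant
on $K$. By Lemma \ref{l:const}, so is $\pr\cdot{v_1}$. In both cases of
Hypothesis \ref{h:N} we have $\sigma_1=\sigma$ on $X_1$; for continuous $\cE$
both equal the directional derivative. Thus
\[
 \sigma_1(v_1)+\sigma_2(v_2)=\pr{\xi^\circ}{u'}=\sigma(u').
\]
It follows that $\cF(u')=(\cR+\sigma)(u')$, and that $(v_1,v_2)$ realizes
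$\cF(u')$.

\STEP{3. Equality of the subdifferentials.} By \eqref{infconv},
$\pl\cF(u')$ consists of the $g\in X^*$ with
$g\in\pl(\cR_j+\sigma_j)(v_j)$ for $j=1,2$. Every such $g$ satisfies
\eqref{cell}. Let $g$ be a measurable selection of $\pl\cF(u')$ and
$N\in\mathbb N$. Use the load $f=g$ where $\|g\|_{X^*}\le N$, and
$f=\zeta+\xi^\circ$ elsewhere. Proposition \ref{p:real} and (ii) give, as $N$
is arbitrary,
\[
 g\in\pl\cR(u')+K=\pl(\cR+\sigma)(u')\quad\text{a.e.}
\]
The last set is closed, and countably many selections are dense in
$\pl\cF(u')$. This proves (iii). \qed

\subsection{Proof of Corollary \ref{cor}}

(a) Sufficiency follows from Lemma \ref{l:crit}: use its part (a) outside
$\Sigma$ and its part (b) where $u'=0$.

For necessity, take $\cR_j^*(\xi)=\frac12\pr\xi{A_j\xi}$ with
$A_{1,2}=\frac12\mathrm{Id}\pm\frac14e\otimes e$ and $\|e\|=1$. The only
optimal decomposition of $u'$ is $(A_1u',A_2u')$. By \eqref{contact} and
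Lemma \ref{l:const},
\[
 \sigma(A_1u')+\sigma(A_2u')=\pr\xi{u'}\quad\text{for every }\xi\in K .
\]
So $\pr\cdot{A_1u'}$ is constant on $K$, as is $\pr\cdot{u'}$. Hence
$\pr\nu e\pr e{u'}=0$ for all $\nu\in K-K$. Letting $e$ run through a
countable dense subset of the sphere, we find that $u'=0$ or $K-K=\{0\}$ for
a.a.\ $t$.

(b) Sufficiency follows from Theorem \ref{th:B}. Conversely, let
$\eta_1\ne\eta_2$ belong to $\pl\cE(u_0)$. This set is closed, and it is not
all of $X$ because $D$ contains two points. So there is
$g\notin\pl\cE(u_0)$ off the line through $\eta_1$ and $\eta_2$. Put
\[
 \cR_j(v)=\tfrac12\|v\|^2+|\pr{g-\eta_j}v| .
\]
Since $g-\eta_j\in\pl\cR_j(0)$, the exact scheme with load $g$ rests at
$u_0$. But $\pl\cR(0)=\pl\cR_1(0)\cap\pl\cR_2(0)=\{0\}$, so the constant
curve does not solve \eqref{DNE}. \qed

\begin{remark}[Exact minimization]
Let $\dim X<\infty$ and let $\cE$ be a maximum of finitely many affine
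functions. Then (iii) already follows if (ii) holds for exact minimization,
uniform partitions and constant loads. Indeed,
$\cE(u+h)=\cE(u)+\sigma(h)$ for small $h$. Let $\pr\cdot v$ be constant on
$\pl\cE(u)$. Suppose that $f$ and $v_1+v_2=\lambda v$ satisfy \eqref{cell}
with the indices exchanged. Then $U_{k,1}=U_{k-1}+\tau v_1$,
$U_k=u+k\tau\lambda v$ is an exact trajectory on a short time interval. This
replaces Proposition \ref{p:real} in the proof of Theorem \ref{th:C}, run for
the segment $u+tv$ with constant selections and the indices exchanged.
\end{remark}

\begin{remark}[Necessity of (E4)]\label{r:E4}
Let $\cE$ be autonomous and convex, but do not assume (E4). Suppose that
$\xi\in X^*$ belongs to every $\pl_j\cE(u)$. For each $\zeta\in\pl\cR(0)$,
the exact plain scheme with load $\xi+\zeta$ can rest at $u$. Convergence for
all loads thus forces $\xi+\pl\cR(0)\subset\pl\cE(u)+\pl\cR(0)$. Comparing
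support functions gives $\xi\in\pl\cE(u)$.
\end{remark}

\appendix
\section{Auxiliary results}\label{s:app}

\begin{proof}[Proof of Lemma \ref{l:DG}]
On $X_j$ put $F(h)=\cE(t^+,U^-+h)$, $\ell(h)=\cR_j(h-b)-\pr g{h-b}$ and
$Q(r,h)=r\ell(h/r)$. Then $\ell^*(-\xi)=\cR_j^*(g-\xi)-\pr\xi b$, and
\[
 \phi(r):=\min J_r=\min_h\big(Q(r,h)+F(h)\big).
\]
Minimizers exist by (E2), and they are bounded locally uniformly in $r>0$. So
$\phi$ is locally Lipschitz. Taking $h=0$ gives
$\limsup_{r\downarrow0}\phi(r)\le F(0)$. Hence there is a point of
differentiability $r\in(0,\tau)$ with
\[
 \tau\phi'(r)\ge\phi(\tau)-F(0).
\]
Let $h$ be a minimizer for this $r$. Then $(\phi'(r),0)$ is a Fr\'echet
subgradient of $Q+F$ at $(r,h)$.

We use the fuzzy sum rule \cite[Thm.\,2.33]{Mor06}. In a reflexive space, it
expresses a Fr\'echet subgradient of the sum of a locally Lipschitz and a
lower semicontinuous function as a norm limit of sums of their Fr\'echet
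subgradients. These are taken at points that converge to the given point,
with converging function values. Subgradients of the convex function $Q$ are
locally bounded and have the form $(-\ell^*(\zeta),\zeta)$. We thus obtain a
bounded sequence $(\zeta_i)_i$ and $\xi_i\in\pl F(h_i)$ with
\[
 h_i\to h,\quad F(h_i)\to F(h),\quad\zeta_i+\xi_i\to0,\quad
 \ell^*(\zeta_i)\to-\phi'(r).
\]
By (E3), a weak limit point $\Xi$ of $(\xi_i)_i$ lies in $\pl F(h)$. It
satisfies $\tau\ell^*(-\Xi)\le-\tau\phi'(r)\le F(0)-\phi(\tau)$, which is the
claim.

If $F$ is convex, take a minimizer $h$ for $r=\tau$ and $\Xi\in\pl F(h)$ with
$-\Xi\in\pl\ell(h/\tau)$. Then
$F(0)\ge F(h)-\pr\Xi h=\phi(\tau)+\tau\ell^*(-\Xi)$.
\end{proof}

\begin{lemma}\label{l:CR}
Assume Hypothesis \ref{h:R}, {\upshape(E1)} and {\upshape(E2)}. Suppose that
for some $\Lambda\ge0$
\[
 \cE(t,w)\ge\cE(t,u)+\pr\xi{w-u}-\Lambda\|w-u\|^2
 \quad\text{whenever }\xi\in\pl\cE(t,u),\ w\in X,
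\]
as is the case for $\lambda$-convex energies. Then Hypothesis \ref{h:CR}
holds.
\end{lemma}

\begin{proof}
Let $(u,\xi)$ be admissible. Put $e(r)=\cE(r,u(r))$ and
$\pi=\pr\xi{u'}+\pl_t\cE(\cdot,u)$. For a.a.\ $r$ and all $h\in(0,T-r]$,
\[
 e(r+h)-e(r)\ge\int_r^{r+h}\!\big(\pr{\xi(r)}{u'(\rho)}
 +\pl_t\cE(\rho,u(r+h))\big)\dd\rho-\Lambda\|u(r+h)-u(r)\|^2 .
\]
Hence $\liminf_{h\downarrow0}(e(r+h)-e(r))/h\ge\pi(r)$ a.e. Moreover,
\[
 -\pr{\xi(r)}{u'(\rho)}\le\cR^*(f(r)-\xi(r))+\cR(u'(\rho))
 +\|f(r)\|_{X^*}\|u'(\rho)\|,
\]
so there is a nonnegative $a\in L^1(0,T)$ with
\begin{equation}\label{lower}
 e(r+h)-e(r)\ge-ha(r)-\int_r^{r+h}a .
\end{equation}
Fatou's lemma therefore gives, for $s<t<T$,
\[
 \liminf_{h\downarrow0}\Big(\frac1h\int_t^{t+h}e-\frac1h\int_s^{s+h}e\Big)
 \ge\int_s^t\pi .
\]
Since $e$ is lower semicontinuous, $e(t)-e(s)\ge\int_s^t\pi$ for every $s$
and every Lebesgue point $t>s$ of $e$.

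For arbitrary $t$, choose Lebesgue points $r_i\uparrow t$ at which
\eqref{lower} holds and $(t-r_i)a(r_i)\to0$. This is possible because $a$ is
integrable. Then $e(t)\ge\limsup_ie(r_i)$, and the claim follows.
\end{proof}

The last lemma is a standard closure result, often proved with Young measures
as in \cite{MRS13}.

\begin{lemma}\label{l:closure}
Let $Y$ be separable and reflexive and $\zeta_n\wto\zeta$ in $L^1(0,T;Y^*)$.
For a.a.\ $t$, let $K(t)$ be a closed convex set containing all weak
subsequential limits of $(\zeta_n(t))_n$. Then $\zeta(t)\in K(t)$ a.e.
\end{lemma}

\begin{proof}
By Fatou's lemma, $K(t)\ne\emptyset$ a.e. Let $\chi_n^N$ be the
characteristic function of $\{\|\zeta_n\|\le N\}$. Along a subsequence,
$(\chi_n^N\zeta_n,\chi_n^N)\wto(\zeta^N,\chi^N)$ in $L^2$ for each
$N\in\mathbb N$. By uniform integrability, $(\zeta^N,\chi^N)\to(\zeta,1)$ in
$L^1$.

If $\pr\cdot y\le c$ on $K(t)$, then reflexivity gives
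$\limsup_n\chi_n^N(t)\big(\pr{\zeta_n(t)}y-c\big)\le0$. By Mazur's lemma,
$\pr{\zeta^N(t)}y\le c\chi^N(t)$ for $t$ outside a null set that does not
depend on $(y,c)$. Let $N\to\infty$ and apply the Hahn--Banach theorem.
\end{proof}

\end{document}
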